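# A Short Proof of the Isomorphism Classification for Two Forbidden Induced Subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kratsch and Schweitzer classified the complexity of Graph Isomorphism on all but finitely many classes defined by two forbidden induced subgraphs, provided neither is a clique, a pan, or the complement of one. Their central theorem is a dichotomy for excluding a star with isolated vertices together with the complement of such a graph. We give a short proof of both results. The four polynomial cases of the dichotomy have a common cause: every prime graph in these classes can be partitioned into boundedly many cliques and independent sets. From the existence of this partition alone we obtain a reduction to graphs of bounded degree.

## 1 Introduction

The Graph Isomorphism problem (GI) is to decide whether two graphs agree up to a renaming of their vertices. We consider it on the class of $(H_1,H_2)$-free graphs, those in which neither $H_1$ nor $H_2$ occurs as an induced subgraph. Let $H(b,c)$ denote the star $K_{1,b}$ together with $c$ isolated vertices. The hardest part of the classification by Kratsch and Schweitzer [14] concerns the pairs $H(b,c)$, $\overline{H(b',c')}$.

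For a first example, take two large cliques and join them by a bipartite graph of maximum degree three. The result contains neither $H(2,7)$ nor its complement. It is dense, but complementing the edges inside each clique gives a graph of bounded degree, to which Luks' algorithm [15] applies.

For a second example, take $n$ disjoint cliques of size $n$. This graph excludes the same two subgraphs, and it has no partition into fewer than $n$ cliques and independent sets. It is nevertheless easy to handle, because each clique is a module and can be contracted to a colored vertex.

These examples suggest a question: *Do contracting modules and complementing between a few vertex sets account for all tractable pairs $H(b,c)$, $\overline{H(b',c')}$?* We show that they account for all four polynomial cases of [14].

**Related work.** GI can be solved in quasipolynomial time [2], and recent preprints such as [13] announce further improvements. The case of one forbidden induced subgraph is settled in [6], and the study of two was begun in [14]. Schweitzer [19] later treated forbidden cliques, leaving finitely many open classes overall. His results include a generalization of the first polynomial case of [14]. Bonamy et al. [5] brought the number of open classes down to six, building on [14, 19] and on the algorithm for bounded clique-width [11]. That algorithm also covers the $(H(2,2),\overline{H(2,2)})$-free graphs, by a result of Blanché et al. [4]. We neither use nor reprove these later results.

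Partitions into few cliques and independent sets under forbidden induced subgraphs were studied by Chudnovsky and Seymour [7] and by Atminas [1]. In those results a union of large cliques is excluded by hypothesis. Our algorithmic step has two close precedents. Schweitzer [19] showed that isomorphism is tractable when some partition into boundedly many classes has bounded color valence, even if the partition is not given. Gajarský et al. [9] showed how to pass to bounded degree when all neighborhoods are close to one of a few neighborhoods. Lemma 8 combines these ideas.

**Main result.** We prove the dichotomy [14, Theorem 4] for all values of $b,c,b',c'$ (Theorem 3). We then derive the classification of [14] for non-basic pairs, with the same finite set of exceptions (Theorem 5). The polynomial cases of the dichotomy all follow from one structural statement (Theorem 4): the prime graphs in these classes have bounded cochromatic number. Apart from Ramsey's theorem, we rely only on Luks' algorithm, modular decomposition, and the tractability of cographs.

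**Technical contribution.** The proof in [14] constructs, separately in each case, a coloring that isomorphisms must respect, and then applies the color valence algorithm of Babai and Luks [3]. In the most difficult case it shows that large unions of cliques and their complements cannot coexist. It then bounds the neighborhood types in each clique and compresses the cliques.

We separate the structure from the algorithm. Our partition need not be invariant under isomorphisms and is never computed. Once attention is restricted to prime graphs, two of the four cases collapse to that of a forbidden clique. The difficult case comes down to finding one pair of twins (Lemma 12). On the hardness side, a single construction replaces two reductions of [14], and the four split conditions used there are not needed.

Several elementary observations from [14] are retained. We indicate them where they occur and prove them again.

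## 2 Preliminaries

Graphs are finite and simple. We write $H\le G$ if $H$ is isomorphic to an induced subgraph of $G$. The symbols $I_t,K_t,P_t,C_t$ stand for the edgeless graph, complete graph, path and cycle on $t$ vertices. The complement of $G$ is $\overline G$, and $\mathbin{\dot\cup}$ is disjoint union. For $b,c\ge0$ let
$$H(b,c)=K_{1,b}\mathbin{\dot\cup}I_c .$$
This graph is called $H(0,b,c)$ in [14]. Note that $H(0,c)=I_{c+1}$. The *pan* is $\overline{H(2,1)}$ and the *diamond* is $\overline{H(1,2)}$. A graph is *basic* if it is edgeless, complete, the pan, or the complement of the pan.

The neighborhood of $v$ is $N(v)$. A *non-neighbor* of $v$ is a vertex outside $N(v)\cup\{v\}$. Two disjoint sets are *complete* to each other if all edges between them are present, and *anticomplete* if none is. The *cochromatic number* of $G$ is the least number of cliques and independent sets that partition $V(G)$. A *colored graph* has arbitrary vertex colors, which isomorphisms must preserve.

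**Theorem 1** (Luks [15], see also [3]). *For fixed $d$, isomorphism of colored graphs of maximum degree at most $d$ is decidable in polynomial time.*

A vertex outside a set $X$ *splits* $X$ if it has both a neighbor and a non-neighbor in $X$. A *module* is a set that no vertex splits. Two vertices that form a module are *twins*. A graph with at least three vertices is *prime* if its only nonempty modules are the singletons and the whole vertex set. A prime graph is connected and has no twins, and its complement is prime.

**Theorem 2** (Gallai [10], see [16] for an algorithm). *Let $G$ have at least two vertices. Define its pieces to be the components of $G$ if $G$ is disconnected, the components of $\overline G$ if $\overline G$ is disconnected, and the maximal proper modules otherwise. The pieces are modules, partition $V(G)$, and can be found in polynomial time. The quotient, the subgraph induced by one vertex from each piece, is edgeless, complete or prime.*

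The next consequence is standard; see [19] for a more general version.

**Lemma 1.** *Let $\mathcal C$ be closed under induced subgraphs. If isomorphism of colored prime graphs from $\mathcal C$ is in P, then so is GI on $\mathcal C$.*

*Proof.* Decompose both inputs recursively by Theorem 2. This gives linearly many induced subgraphs, which we sort into isomorphism classes in order of increasing size. Color each vertex of a quotient by the isomorphism class of its piece. Two subgraphs with at least two vertices are isomorphic exactly when their colored quotients are. This test is trivial for edgeless and complete quotients, and all other quotients are prime members of $\mathcal C$. □

## 3 Hardness results

Throughout this section $G$ has $n$ vertices, $m$ edges and minimum degree at least three. GI is GI-complete on such graphs, as one sees by adding three universal vertices. Every construction below takes polynomial time and maps isomorphic graphs to isomorphic graphs. It is therefore a reduction as soon as $G$ can be recovered, up to isomorphism, from its image. All the hardness statements are known from [14], and the constructions are variants of those in [14, 19].

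### 3.1 Bipartite graphs

Let $G^{(\ell)}$ arise from $G$ by replacing every edge with a path of length $\ell$. Its girth is at least $3\ell$. It determines $G$, since the original vertices are those of degree at least three. Taking $\ell$ large gives the following.

**Lemma 2.** *If neither $H_1$ nor $H_2$ is a forest, then GI on $(H_1,H_2)$-free graphs is GI-complete.* □

Now let $T=G^{(6)}$. The *level* of a vertex of $T$ is its distance to the nearest original vertex, so the levels along a subdivided edge are $0,1,2,3,2,1,0$. For $r\in\{2,3\}$, divide the vertices into $r$ *classes* by their level modulo $r$. Each class is independent in $T$. Define $T_r$ on the same vertex set by joining two vertices if they lie in different classes and are not adjacent in $T$.

**Lemma 3.** *For $r\in\{2,3\}$, the graph $T_r$ determines $G$.*

*Proof.* Each class contains one of the levels $1,2,3$, so it has at least $m>n$ vertices. An independent set of $T_r$ that meets two classes induces in $T$ a complete multipartite graph with at least two parts. By the girth of $T$ this graph is a star, so it has at most $n$ vertices. Hence the classes are the $r$ largest maximal independent sets of $T_r$. From them we recover $T$, and then $G$. □

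**Lemma 4.** *GI is GI-complete on $(K_3,\,3K_2,\,2K_2\mathbin{\dot\cup}I_2,\,P_4\mathbin{\dot\cup}I_2)$-free graphs.*

*Proof.* The graph $T_2$ is bipartite. Suppose it contains one of the three listed graphs on six vertices. Each of these has two disjoint edges and at most three edges in all, so the classes divide it as $3+3$ or $2+4$. In the first case $T$ has at least $9-3=6$ edges on these six vertices, and hence a cycle among them. In the second case the graph is not $3K_2$, and its two isolated vertices lie on the larger side. With the smaller side they form a $C_4$ in $T$. Both conclusions contradict the girth of $T$. □

### 3.2 Split graphs

**Lemma 5.** *GI is GI-complete on $(2K_2,\,C_4,\,\overline{K_2\mathbin{\dot\cup}I_3})$-free graphs.*

*Proof.* In $G^{(2)}$, turn the original vertices into a clique. The remaining vertices are exactly those of degree two, so $G$ can be recovered. The result is the union of a clique and an independent set, and so contains neither $2K_2$ nor $C_4$. The graph $\overline{K_2\mathbin{\dot\cup}I_3}$ has minimum degree three, so a copy of it would lie in the clique. But this graph is not complete. □

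### 3.3 Line graphs

**Lemma 6.** *GI is GI-complete on $(K_{1,3},\,C_4,\,\text{diamond})$-free graphs.*

*Proof.* The line graph of $G^{(2)}$ consists of disjoint cliques $Q_v$ of size $\deg(v)$, one for each $v\in V(G)$, and a perfect matching. The matching has one edge between $Q_u$ and $Q_v$ for each edge $uv$ of $G$. Every neighborhood induces a clique plus an isolated vertex, which excludes $K_{1,3}$ and the diamond. An induced $C_4$ would alternate between clique edges and matching edges, which needs two matching edges between the same two cliques. Finally, the $Q_v$ are the maximal cliques of size at least three, and contracting them gives $G$. □

### 3.4 A reduction to $(P_4\mathbin{\dot\cup}K_1,K_4)$-free graphs

**Lemma 7.** *GI is GI-complete on $(P_4\mathbin{\dot\cup}K_1,\,K_4)$-free graphs.*

*Proof.* The graph $T_3$ is 3-colorable and thus $K_4$-free. Let $y$ be a vertex and $X$ its class. The non-neighbors of $y$ in $T_3$ form the set $(X\setminus\{y\})\cup N_T(y)$. We show that this set contains no induced $P_4$ of $T_3$.

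A vertex on level 1 or 2 has two neighbors in $T$, and they lie in different classes. Hence every vertex of $N_T(y)$ on level 1 or 2 is complete to $X\setminus\{y\}$ in $T_3$.

If $y$ is on level 0 or 3, then $N_T(y)$ lies within level 1 or within level 2. The non-neighbors of $y$ therefore induce a complete bipartite graph.

Otherwise $N_T(y)=\{u,w\}$ with $w$ on level 1 or 2, and $uw$ is an edge of $T_3$. So $w$ is adjacent to all other non-neighbors of $y$ and lies on no induced $P_4$ among them. Once $w$ is removed, every remaining edge contains $u$, so there is no $P_4$. □

Call a pair $(F_1,F_2)$ *hard* if GI on $(F_1,\overline{F_2})$-free graphs is GI-complete. Complementing the inputs shows that the order of the pair is irrelevant. A hard pair stays hard when its members are replaced by induced supergraphs. In these terms Lemmas 4–7 give:

**Corollary 1.** *The following pairs are hard:*

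- (a) $(K_{1,3},\,2K_2)$ *and* $(K_{1,3},\,K_2\mathbin{\dot\cup}I_2)$;
- (b) $(2K_2,\,2K_2)$ *and* $(2K_2,\,K_2\mathbin{\dot\cup}I_3)$;
- (c) $(I_3,\,3K_2)$, $(I_3,\,2K_2\mathbin{\dot\cup}I_2)$ *and* $(I_3,\,P_4\mathbin{\dot\cup}I_2)$;
- (d) $(I_4,\,P_4\mathbin{\dot\cup}K_1)$.

## 4 Structural results and polynomially solvable cases

We now state the dichotomy and the structural theorem behind it.

**Theorem 3** (Kratsch and Schweitzer [14, Theorem 4]). *GI on $(H(b,c),\overline{H(b',c')})$-free graphs is in P in each of the following cases, and is GI-complete for all other parameters:*

1. *$b=0$ or $b'=0$;*
2. *$b,b'\ge1$ and $c,c'\le1$;*
3. *$b,b'\in\{1,2\}$ and $c,c'\ge2$;*
4. *$b\ge1$, $c\ge2$, $b'\in\{1,2\}$ and $c'\le1$, or the same with $(b,c)$ and $(b',c')$ exchanged.*

**Theorem 4.** *In each of the cases 1–4, the prime $(H(b,c),\overline{H(b',c')})$-free graphs have bounded cochromatic number.*

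We first deduce Theorem 3 from Theorem 4. We then prove Theorem 4 case by case, reducing cases 2 and 4 to case 1.

### 4.1 From partitions to bounded degree

**Lemma 8.** *Fix $k,r\ge1$. Isomorphism of colored $(H(k,k),\overline{H(k,k)})$-free graphs of cochromatic number at most $r$ is in P.*

*Proof.* Put $p=2^r$ and $d=2kr$. A *base* of $G$ is a tuple $s=(s_1,\dots,s_p)$ of vertices, with repetitions allowed, such that every vertex $v$ satisfies $|N(v)\mathbin{\triangle}N(s_i)|\le d$ for some $i$.

*A base exists.* Partition $V(G)$ into cliques and independent sets $X_1,\dots,X_r$. For all $v$ and $j$, the set $N(v)$ contains at most $k$ vertices of $X_j$, or all but at most $k$ of them (compare [14, Lemma 14]). This is clear if $v\in X_j$. If $v\notin X_j$, then $v$ with $k$ neighbors and $k$ non-neighbors in $X_j$ would induce $H(k,k)$ or its complement.

Group the vertices by the set of indices $j$ for which the first alternative holds. There are at most $p$ groups, and two neighborhoods from the same group differ in at most $2kr$ vertices. One vertex from each group gives a base.

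*A base yields a graph of bounded degree.* Given any base $s$, label each vertex $v$ by the least $i$ with $|N(v)\mathbin{\triangle}N(s_i)|\le d$, together with the set $\{j: v\in N(s_j)\}$. There are at most $p2^p$ labels.

Let $X$ and $Y$ be label classes, possibly equal. All vertices of $X$ have the same index $i$, and $N(s_i)$ contains either none or all of $Y$. Consequently:

$(*)$ either every $x\in X$ has at most $d$ neighbors in $Y$, or every $x\in X$ has at most $d$ non-neighbors in $Y$.

For each unordered pair of classes $X,Y$, including $X=Y$, complement the adjacency between them if the edges outnumber the non-edges. Call the result $G_s$. It still satisfies $(*)$, and now some $x\in X$ has at least as many non-neighbors as neighbors in $Y$. The second alternative of $(*)$ therefore forces $|Y\setminus\{x\}|\le2d$, and this size is the same for all $x\in X$. In either alternative, every vertex of $X$ has at most $2d$ neighbors in $Y$. So $G_s$ has maximum degree at most $2dp2^p$.

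*The algorithm.* Color each vertex of $G_s$ by its original color, its label, and the set of label pairs that were complemented. These colors record how to undo the construction, so every isomorphism $G_s\to G'_{s'}$ is an isomorphism $G\to G'$. Conversely, an isomorphism $\varphi\colon G\to G'$ maps a base $s$ to a base $\varphi(s)$, and is an isomorphism $G_s\to G'_{\varphi(s)}$. It thus suffices to enumerate the at most $n^{2p}$ pairs of bases of the two $n$-vertex inputs and apply Theorem 1 to each. □

For the parameters of Theorem 3, put $k=\max\{b,c,b',c',2\}$. Every graph in the class is $(H(k,k),\overline{H(k,k)})$-free.

*Proof of Theorem 3 from Theorem 4.* In cases 1–4, Theorem 4 and Lemma 8 decide isomorphism of colored prime graphs, and Lemma 1 extends this to the whole class.

Outside these cases we have $b,b'\ge1$ and, after possibly exchanging $(b,c)$ with $(b',c')$, also $b\ge3$ and $c'\ge2$. Then $K_{1,3}\le H(b,c)$ and $K_2\mathbin{\dot\cup}I_2\le H(b',c')$, so Corollary 1(a) applies. □

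It remains to prove Theorem 4. Primality and cochromatic number are invariant under complementation. So it is enough to treat the four classes named in the next four headings.

### 4.2 Case I: $(H(k,k),K_{k+1})$-free graphs

The induction in the following lemma is that of [14, Lemma 15]. We use the lemma again in Case III.

**Lemma 9.** *Let $b,b'\ge1$. The vertices of an $(H(b,c),\overline{H(b',c')})$-free graph can be partitioned into at most $3^{c+c'}$ sets, each inducing a $K_{1,b}$-free graph or a $\overline{K_{1,b'}}$-free graph.*

*Proof.* If $c=0$ or $c'=0$, one set suffices. Otherwise pick a vertex $v$. Its non-neighbors induce an $H(b,c-1)$-free graph, and its neighbors induce an $\overline{H(b',c'-1)}$-free graph. Partition both by induction on $c+c'$, and add the set $\{v\}$. □

Case I is the instance $t=k+1$ of the next lemma, a known special case of the Gyárfás–Sumner conjecture (see [12]).

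**Lemma 10.** *For fixed $k$ and $t$, the $(H(k,k),K_t)$-free graphs have bounded cochromatic number.*

*Proof.* Such a graph is $\overline{H(1,t)}$-free. By Lemma 9 it splits into at most $3^{k+t}$ sets, each of which is a clique or induces a $K_{1,k}$-free graph. In a set of the second kind, no neighborhood contains $I_k$ or $K_t$. All degrees there are below the Ramsey number $R(k,t)$ [18], so greedy coloring divides the set into at most $R(k,t)$ independent sets. □

### 4.3 Case II: $(H(k,1),\overline{H(k,1)})$-free graphs

The next lemma is a form of [14, Lemma 16].

**Lemma 11.** *Let $G$ be connected and $\overline{H(k,1)}$-free, and let $K$ be a clique with at least $2k-1$ vertices. Then every vertex has fewer than $k$ non-neighbors in $K$.*

*Proof.* Excluding $\overline{H(k,1)}$ means that no vertex has both a neighbor and $k$ non-neighbors in a clique. So the conclusion holds for the vertices of $K$ and for their neighbors.

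If it fails somewhere, then by connectivity there is an edge $uv$ such that it holds for $u$ and fails for $v$. Then $v$ is anticomplete to $K$. Hence $u\notin K$, and $u$ has at least $k$ neighbors in $K$. These neighbors form a clique with $u$, in which $v$ has a neighbor and $k$ non-neighbors. This is a contradiction. □

*Proof of Theorem 4 in Case II.* Let $G$ be prime, so that $G$ and $\overline G$ are connected. Suppose $G$ contains both $K_{2k+1}$ and $I_{2k+1}$. These share at most one vertex, so there are a clique $K$ and an independent set $I$ that are disjoint and have size $2k$ each.

By Lemma 11 there are fewer than $2k^2$ non-edges between $K$ and $I$. By the same lemma for $\overline G$, there are fewer than $2k^2$ edges between them. This is impossible, since there are $4k^2$ pairs. So $G$ or $\overline G$ is $K_{2k+1}$-free, and Lemma 10 applies to it. □

### 4.4 Case III: $(H(2,k),\overline{H(2,k)})$-free graphs

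In this class the forbidden subgraphs say the following.

- (A) No induced $P_3$ is anticomplete to an independent set of size $k$.
- (B) No induced $\overline{P_3}$ is complete to a clique of size $k$.

Recall that the $P_3$-free graphs are the disjoint unions of cliques, and that the $\overline{P_3}$-free graphs are the complete multipartite graphs. The first two paragraphs of the next proof follow observations in the proof of [14, Lemma 19]. The choice of the set $Q$ then lets us finish directly.

**Lemma 12.** *Let $k\ge2$. If an $(H(2,k),\overline{H(2,k)})$-free graph $G$ contains $3k^2$ pairwise anticomplete cliques of size $k^3$, then $G$ has twins.*

*Proof.* Call these cliques *blocks*, and let $S$ be the set of vertices that split some block. No vertex of $S$ lies in a block. A vertex that splits a block forms an induced $P_3$ with two vertices of that block. By (A), it has non-neighbors in fewer than $k$ other blocks. Thus
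$$\text{every vertex of $S$ is complete to all but at most $k$ blocks.}\tag{1}$$

In particular, any three vertices of $S$ are complete to a common block. By (B), $S$ induces a complete multipartite graph.

Select $k$ of its parts, or all of them if there are fewer. Let $Q$ consist of two vertices from each selected part, or of one if the part is a singleton. Since $|Q|\le2k$, statement (1) leaves at least $k^2>k$ blocks complete to $Q$. Fix one such block $C$, and let $M\subseteq S\setminus Q$ be the set of vertices that split $C$.

**Claim 1.** *Every $v\in M$ lies in a selected part and has fewer than $k$ neighbors in $C$.*

Let $x\in C$ be a non-neighbor of $v$. By (1), one of the blocks complete to $Q$ is also complete to $v$. Let $y$ be a vertex of that block, which is not $C$. Then $\{v,x,y\}$ induces $\overline{P_3}$. If the part of $v$ were not selected, then $Q$ would contain a clique of size $k$ complete to $\{v,x,y\}$, contrary to (B).

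So the part of $v$ contains some $q\in Q$. Now $\{v,x,q\}$ induces $\overline{P_3}$ and is complete to the clique $N(v)\cap C$. By (B), this clique has fewer than $k$ vertices.

**Claim 2.** *Every part contains fewer than $k$ vertices of $M$.*

Suppose a part contains a set $J\subseteq M$ of size $k$. By Claim 1 this part is selected, so it contains two vertices $q,q'\in Q$. Also by Claim 1, fewer than $k^2$ vertices of $C$ have a neighbor in $J$, so some $x\in C$ has none. The induced path $q\,x\,q'$ is then anticomplete to the independent set $J$, contrary to (A).

The two claims give $|M|\le k(k-1)$. Hence at most $k(k-1)^2\le k^3-2$ vertices of $C$ have a neighbor in $M$. Choose two vertices of $C$ with no neighbor in $M$. A vertex splitting this pair would split $C$ and so belong to $M$, which is impossible. The two vertices are therefore twins. □

*Proof of Theorem 4 in Case III.* Let $G$ be prime. By Lemma 9 it splits into at most $9^k$ sets, each inducing a disjoint union of cliques in $G$ or in $\overline G$. Both $G$ and $\overline G$ belong to the class and have no twins. By Lemma 12, fewer than $3k^2$ of the cliques in such a union have $k^3$ or more vertices. The smaller cliques can together be covered by $k^3$ independent sets. So the cochromatic number of $G$ is at most $9^k(k^3+3k^2)$. □

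### 4.5 Case IV: $(H(k,k),\text{pan})$-free graphs

**Lemma 13** (Olariu [17]). *A connected pan-free graph that contains a triangle is complete multipartite.*

*Proof.* By Lemma 11 with $k=2$, every vertex has at least two neighbors in every triangle. Any two vertices therefore have a common neighbor in the given triangle, so every edge lies in a triangle. Applying the first sentence to that triangle, we see that no vertex is anticomplete to the edge. Thus the graph is $\overline{P_3}$-free. □

*Proof of Theorem 4 in Case IV.* A complete multipartite graph with an edge has a disconnected complement, so it is not prime. By Lemma 13 a prime pan-free graph is therefore $K_3$-free, and Lemma 10 applies. □

This completes the proofs of Theorems 3 and 4.

## 5 The remaining cases

We now derive the classification of non-basic pairs. Let
$$\mathcal E=\{\,K_2\mathbin{\dot\cup}I_2,\ \ P_3\mathbin{\dot\cup}I_2,\ \ P_4\mathbin{\dot\cup}K_1\,\}.$$

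**Theorem 5** (Kratsch and Schweitzer [14]). *Let $H_1$ and $H_2$ be non-basic. GI on $(H_1,H_2)$-free graphs is in P if one of $H_1,H_2$ is an induced subgraph of $P_4$, or if the class falls under one of cases 1–4 of Theorem 3.*

*Otherwise it is GI-complete, with the following possible exceptions. Up to exchanging the two graphs and complementing both, $H_1\in\mathcal E$ and $\overline{H_2}$ is a disjoint union of at most three paths with at most seven vertices in total.*

*Proof.* GI is in P on $P_4$-free graphs [8], so assume $H_1,H_2\not\le P_4$. By Lemma 2, applied to the class and to its complement, we may assume that one of $H_1,H_2$ is a forest and that one of $\overline{H_1},\overline{H_2}$ is a forest.

If a graph and its complement are both forests, then the graph is bipartite and $I_3$-free. It thus has at most four vertices, and by inspection it is an induced subgraph of $P_4$. So after renaming, $F_1=H_1$ and $F_2=\overline{H_2}$ are forests. Neither is basic or an induced subgraph of $P_4$.

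If both have the form $H(b,c)$, then Theorem 3 decides the complexity. By symmetry, assume that $F_2$ does not have this form. Assume also that Corollary 1 does not show $(F_1,F_2)$ to be hard. We prove that the pair is one of the exceptions.

**Claim 3.** *If $F\in\{F_1,F_2\}$ is $K_{1,3}$-free or is not of the form $H(b,c)$, then $F$ contains $2K_2$ or $K_2\mathbin{\dot\cup}I_2$.*

Suppose $F$ is $2K_2$-free. Then it has exactly one component with an edge. If $F$ has an induced path $v_1v_2v_3v_4$, then it has a fifth vertex $z$. This vertex has at most one neighbor on the path, and that neighbor is not an end, since $2K_2\le P_5$. By symmetry it is not $v_2$. Then $\{v_1,v_2,v_4,z\}$ induces $K_2\mathbin{\dot\cup}I_2$.

If $F$ is $P_4$-free, then $F=H(b,c)$, and the hypothesis gives $b\in\{1,2\}$. Since $F\not\le P_4$ and $F\ne H(2,1)$, we have $c\ge2$. This proves the claim.

Claim 3 for $F_2$ and Corollary 1(a) show that $F_1$ is $K_{1,3}$-free. The same argument for $F_1$ then shows that $F_2$ is $K_{1,3}$-free. So both are disjoint unions of paths.

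If $F_i$ is $2K_2$-free, it is therefore $K_2\mathbin{\dot\cup}I_c$ or $P_3\mathbin{\dot\cup}I_c$ with $c\ge2$, or $P_4\mathbin{\dot\cup}I_c$ with $c\ge1$. Each of these graphs contains $I_3$, and each contains $K_2\mathbin{\dot\cup}I_3$ unless it belongs to $\mathcal E$.

**Neither forest contains $2K_2$.** Then $F_2=P_4\mathbin{\dot\cup}I_c$, and Corollary 1(c) gives $c=1$. By Corollary 1(d), $F_1$ contains no $I_4$ and hence no $K_2\mathbin{\dot\cup}I_3$. So $F_1\in\mathcal E$, and the pair is an exception.

**One of the forests, say $F$, contains $2K_2$.** By Corollary 1(b), the other contains neither $2K_2$ nor $K_2\mathbin{\dot\cup}I_3$. It therefore belongs to $\mathcal E$ and contains $I_3$. By Corollary 1(c), $F$ contains none of $3K_2$, $2K_2\mathbin{\dot\cup}I_2$ and $P_4\mathbin{\dot\cup}I_2$. Hence $F$ has at most three components, and at most two of them have an edge.

If every component has at most three vertices, then $F$ has at most seven. Otherwise consider the first four vertices of a longer path. At most one further vertex is adjacent to them. The remaining vertices form a clique, because $P_4\mathbin{\dot\cup}I_2\not\le F$, so there are at most two. Again $F$ has at most seven vertices, and the pair is an exception. □

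## 6 Conclusion

The four polynomial cases of the Kratsch–Schweitzer dichotomy are solved by one algorithm. It decomposes the input into prime graphs, tries all bases, complements by majority, and calls Luks' test. The cases differ only in the argument that bounds the cochromatic number, and the algorithm uses nothing from that argument except the bound. We have not tried to optimize the exponent of the running time.

It would be interesting to know whether the later polynomial cases in [5, 19] can be treated in a similar way, by a purely structural statement about prime graphs followed by a single general algorithm.

## References

[1] A. Atminas. Classes of graphs without star forests and related graphs. arXiv:1711.01483, 2017.

[2] L. Babai. Graph isomorphism in quasipolynomial time. In *STOC '16*, pages 684–697, 2016.

[3] L. Babai and E. M. Luks. Canonical labeling of graphs. In *STOC '83*, pages 171–183, 1983.

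[4] A. Blanché, K. K. Dabrowski, M. Johnson, V. V. Lozin, D. Paulusma, and V. Zamaraev. Clique-width for graph classes closed under complementation. arXiv:1705.07681, 2017.

[5] M. Bonamy, N. Bousquet, K. K. Dabrowski, M. Johnson, D. Paulusma, and T. Pierron. Graph isomorphism for $(H_1,H_2)$-free graphs: an almost complete dichotomy. arXiv:1811.12252, 2018.

[6] K. S. Booth and C. J. Colbourn. Problems polynomially equivalent to graph isomorphism. Technical Report CS-77-04, University of Waterloo, 1979.

[7] M. Chudnovsky and P. Seymour. Extending the Gyárfás–Sumner conjecture. *Journal of Combinatorial Theory, Series B*, 105:11–16, 2014.

[8] D. G. Corneil, H. Lerchs, and L. Stewart Burlingham. Complement reducible graphs. *Discrete Applied Mathematics*, 3(3):163–174, 1981.

[9] J. Gajarský, P. Hliněný, D. Lokshtanov, J. Obdržálek, and M. S. Ramanujan. A new perspective on FO model checking of dense graph classes. arXiv:1805.01823, 2018.

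[10] T. Gallai. Transitiv orientierbare Graphen. *Acta Mathematica Academiae Scientiarum Hungaricae*, 18:25–66, 1967.

[11] M. Grohe and P. Schweitzer. Isomorphism testing for graphs of bounded rank width. In *FOCS '15*, pages 1010–1029, 2015.

[12] A. Gyárfás. Problems from the world surrounding perfect graphs. *Zastosowania Matematyki*, 19:413–441, 1987.

[13] M. Hajiaghayi and M. JafariRaviz. Deterministic $n^{O(\log n)}$ graph isomorphism algorithm via inherited decompositions. arXiv:2611.01399, 2026.

[14] S. Kratsch and P. Schweitzer. Graph isomorphism for graph classes characterized by two forbidden induced subgraphs. arXiv:1208.0142, 2012.

[15] E. M. Luks. Isomorphism of graphs of bounded valence can be tested in polynomial time. *Journal of Computer and System Sciences*, 25(1):42–65, 1982.

[16] R. M. McConnell and J. P. Spinrad. Modular decomposition and transitive orientation. *Discrete Mathematics*, 201:189–241, 1999.

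[17] S. Olariu. Paw-free graphs. *Information Processing Letters*, 28(1):53–54, 1988.

[18] F. P. Ramsey. On a problem of formal logic. *Proceedings of the London Mathematical Society*, s2-30(1):264–286, 1930.

[19] P. Schweitzer. Towards an isomorphism dichotomy for hereditary graph classes. arXiv:1411.1977, 2014.
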